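\documentclass[12pt]{article}

\usepackage{amsmath}

\begin{document}

\title{Regge and factorized GPD models in $\rho^0$ electroproduction:
exact subtraction of the transverse motion}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
The $t$-dependence of the gluon generalized parton distribution at small $x$
is separated from the effect of parton transverse motion in $\rho^0$
electroproduction, without a model for the meson wave function.
In the leading-order dipole picture the contribution of this motion to the
$t$-slope is given exactly by a $Q$-derivative of the measurable
$\gamma^*_T\to\rho_L$ amplitude. This leads to an explicit formula, valid at
finite $Q^2$ and $t$, which distinguishes the Regge and factorized models and
gives $\alpha'$. The mean squared size of the scattered dipoles is also
expressed through observables, so that a slope which depends on this size can
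be treated as well.
\end{abstract}

The $t$-dependence of generalized parton distributions (GPDs) \cite{diehl}
describes where partons of a given momentum fraction are located in the
transverse plane \cite{burkardt}. Two kinds of models are in common use.
In the factorized one the transverse size of the nucleon is the same at all
momentum fractions. In the Regge one \cite{gpv} it grows as the momentum
fraction decreases, at a rate set by the slope $\alpha'$ of a trajectory.
For quarks, lattice calculations disfavor factorization \cite{lattice}.
For gluons at small $x$, the information comes mainly from exclusive
production of vector mesons \cite{h1,zeus}.

However, the measured $t$-dependence does not belong to the proton alone.
Intrinsic transverse motion gives large corrections to meson production
\cite{vgg,gk}. Vinnikov \cite{vinnikov} compared the two GPD models in
$\rho^0$ electroproduction and argued that this motion should steepen the
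cross section in the same way as the Regge ansatz does. He also found the
shrinkage too weak to tell the models apart, and left open how the two effects
could be separated. The usual remedy is to calculate the contribution of the
$\gamma^*\to V$ vertex to the slope from a model wave function
\cite{fks,nemchik,ivanov,kmw,caldwell}. Such calculations show that this
contribution depends on the energy and can hide a part of the shrinkage
\cite{nemchik,ivanov}. Recent analyses still rely on a model wave function
\cite{toll}, and the meson-size correction is still regarded as hard to
estimate \cite{klein}.

In this letter it is shown that the correction can be measured. The quantity
which measures it is the amplitude for a transverse photon to produce a
longitudinal meson. This amplitude was calculated in Refs.~\cite{ik,knz}.
Its integrand contains the same weight $(2z-1)^2$, $z$ being the momentum
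fraction of the quark, as the vertex contribution to the slope found in
Ref.~\cite{ivanov}. To the best of my knowledge, the exact relation between
the two and its consequences, Eqs.~(\ref{slope}), (\ref{main}) and
(\ref{size}) below, are new. The framework is the leading-order dipole picture,
in which a massless $q\bar q$ pair scatters eikonally on the gluon field of
the proton. Within it no expansion is made in $1/Q$, in $t$, or in the number
of exchanged gluons. As in Ref.~\cite{vinnikov}, the proton helicity flip is
neglected.

The reaction $\gamma^*p\to\rho^0p$ is considered at small
\begin{equation}
x=\frac{Q^2+m_\rho^2-t}{W^2+Q^2-m^2}\approx 2\xi ,
\end{equation}
where $W$ is the photon-proton invariant mass, $m$ is the proton mass and
$\xi$ is the skewness. The meson has transverse momentum $\vec\Delta$ with
respect to the photon-proton axis, and $t=-\Delta^2$. The independent variables
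are $Q$, $\Delta$ and $x$. In particular, $Q$ is always varied at fixed $x$,
so that $W$ changes with it.

Only mesons of zero helicity are needed. Let $T_L$ be the amplitude for their
production by a longitudinal photon, and $T_T$ that for a transverse photon
polarized linearly along $\vec\Delta$. These amplitudes read
\cite{ik,mantysaari,boussarie}
\begin{equation}
T_{L,T}=\int\limits_0^1 dz\int d^2r\;\Psi(z,r)\,\psi_{L,T}\,
N(\vec r,\vec\Delta,x)\;e^{-i(z-1/2)\vec\Delta\cdot\vec r},
\label{amp}
\end{equation}
with the photon wave functions
\begin{equation}
\psi_L=2z\bar z\,QK_0(Qa),\qquad
\psi_T=i(2z-1)\sqrt{z\bar z}\;QK_1(Qa)\cos\theta .
\label{photon}
\end{equation}
Here $\bar z=1-z$, $\vec r$ is the transverse separation of the quark and the
antiquark, $a=r\sqrt{z\bar z}$, and $\theta$ is the angle between $\vec r$ and
$\vec\Delta$. The real function $\Psi$ is the meson wave function with all
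constants absorbed in it. Its form is left arbitrary. A photon couples only
to massless pairs with opposite helicities. The part of $\psi_T$ which is odd
in the quark helicity cancels in the sum over the two such states and is not
shown.

The proton enters through
\begin{equation}
N(\vec r,\vec\Delta,x)=\int d^2b\;e^{-i\vec\Delta\cdot\vec b}\,
{\mathcal N}(\vec r,\vec b,x),
\end{equation}
where ${\mathcal N}$ is the $C$-even scattering amplitude of a dipole whose
midpoint is at $\vec b$. It is real, even in $\vec r$, and invariant under
rotations and reflections of the transverse plane. Hence $N$ is real and even
in each of $\vec r$ and $\vec\Delta$,\footnote{An $r$-independent complex
factor, such as a Regge signature factor, changes nothing. Its phase cancels in
the observables and its modulus can be included in $N$.} and a photon polarized
normally to $\vec\Delta$ does not contribute. The exponential in
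Eq.~(\ref{amp}) appears because the center of momentum of the pair is at
$\vec b+(z-1/2)\vec r$ \cite{bgbp,hxy}. It shifts the relative transverse
momentum of the quarks by $(z-1/2)\vec\Delta$. This is how the transverse
motion produces a $t$-dependence which is not present in $N$.

Two observables will be used,
\begin{equation}
\sigma\equiv\frac{d\sigma}{dt}(\gamma^*_L\to\rho_L)=\frac{T_L^2}{16\pi},
\qquad R\equiv\frac{T_T}{T_L},
\end{equation}
in a region where $\sigma\neq0$. Both can be obtained at a single beam energy.
The yield of zero-helicity mesons is proportional to
\begin{equation}
\varepsilon T_L^2+\tfrac12T_T^2\,(1+\varepsilon\cos2\Phi)
+\sqrt{2\varepsilon(1+\varepsilon)}\;T_LT_T\cos\Phi ,
\end{equation}
where $\varepsilon$ is the photon polarization parameter and $\Phi$ is the angle
between $\vec\Delta$ and the transverse momentum of the lepton. In terms of the
spin density matrix elements \cite{sw} the same yield is proportional to
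$r^{04}_{00}-\varepsilon r^1_{00}\cos2\Phi
+\sqrt{2\varepsilon(1+\varepsilon)}\,r^5_{00}\cos\Phi$. Comparing the
harmonics, one finds
\begin{equation}
\sigma=\frac{r^{04}_{00}+r^1_{00}}{\varepsilon}
\left(\frac{d\sigma_T}{dt}+\varepsilon\frac{d\sigma_L}{dt}\right),
\qquad
R=\frac{\varepsilon\,r^5_{00}}{r^{04}_{00}+r^1_{00}} .
\label{sdme}
\end{equation}
These matrix elements were measured at HERA \cite{h1,zeus}, and $r^5_{00}$ is
clearly different from zero.

The GPD models are introduced as follows. For small dipoles the average of $N$
over the direction of $\vec r$ is \cite{hxy}
\begin{equation}
\overline N\approx\frac{\pi^2\alpha_s}{6}\,r^2H_g(\xi,\xi,t),
\label{gpd}
\end{equation}
where $H_g$ is normalized as in Ref.~\cite{diehl} and taken at a scale of order
$1/r$. The usual way to supply a GPD with intrinsic transverse momentum is to
multiply it by a distribution in this momentum which does not depend on $t$.
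In terms of $N$ this means
\begin{equation}
N(\vec r,\vec\Delta,x)=F(x,t)\,N_0(r,x),\qquad F(x,0)=1,
\label{sep}
\end{equation}
with $F=H_g(\xi,\xi,t)/H_g(\xi,\xi,0)$. The function $N_0$ describes the
transverse motion in the proton and is also left arbitrary. In the factorized
model $F$ does not depend on $x$. In the Regge model the double distribution
is multiplied by $|\beta|^{-\alpha't}$. Since $H_g(\xi,\xi,t)$ is its integral
along the line $\beta=\xi(1-\alpha)$, for a power-like gluon density the factor
$\xi^{-\alpha't}$ comes out of the integral at small $\xi$. Thus
\begin{equation}
F=f(t)\quad\mbox{(factorized)},\qquad
F=f(t)\,x^{-\alpha't}\quad\mbox{(Regge)},
\label{models}
\end{equation}
with an unknown function $f$. The problem is to find $F$ without knowing
$\Psi$ or $N_0$.

The first step does not require Eq.~(\ref{sep}). Introduce
\begin{equation}
d\mu=2z\bar z\,\Psi(z,r)\,dz\,d^2r,\qquad y=(z-\tfrac12)\,r\cos\theta .
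\end{equation}
Then the exponential in Eq.~(\ref{amp}) is $e^{-i\Delta y}$, and
$(2z-1)\sqrt{z\bar z}\cos\theta=2z\bar z\,y/a$. Keeping the terms which are
even in $\vec r$, one has
\begin{equation}
T_L=\int d\mu\,N\,QK_0(Qa)\cos\Delta y,\qquad
T_T=\int d\mu\,N\,\frac{Q}{a}K_1(Qa)\,y\sin\Delta y .
\label{real}
\end{equation}
It is assumed that these integrals can be differentiated under the integral
sign.\footnote{It is enough that $\Psi$ be bounded and decrease faster than
any power of $r$, uniformly in $z$, and that $N$ and its first two derivatives
in $\Delta$ grow at most as a power of $r$. The end points are harmless, since
$K_0$ has only a logarithmic singularity, $uK_1(u)\le1$, and
$z\bar z\,y^2/a^2\le1/4$.} The only dependence on $Q$ is the explicit one.
From $[uK_1(u)]'=-uK_0(u)$ it follows that
\begin{equation}
\frac{\partial T_T}{\partial Q}=-\int d\mu\,N\,QK_0(Qa)\,y\sin\Delta y .
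\label{dq}
\end{equation}
The right-hand side is precisely the term which arises in
$\partial T_L/\partial\Delta$ when the cosine is differentiated.
Therefore\footnote{With a quark mass, $Qa$ is replaced by $\omega r$, where
$\omega^2=z\bar zQ^2+m_q^2$, and $\sqrt{z\bar z}\,QK_1$ by $\omega K_1$.
Since $\partial_Q[\omega K_1(\omega r)]=-z\bar z\,QrK_0(\omega r)$,
Eqs.~(\ref{identity})--(\ref{alpha}) remain valid if the meson has no component
with equal quark helicities, as is the case for the wave functions of
Ref.~\cite{kmw}.}
\begin{equation}
\frac{\partial T_L}{\partial\Delta}-\frac{\partial T_T}{\partial Q}
=\int d\mu\,\frac{\partial N}{\partial\Delta}\,QK_0(Qa)\cos\Delta y .
\label{identity}
\end{equation}
The reason for this cancellation is seen in momentum space. There $\psi_L$ and
$\psi_T$ are the derivatives with respect to $Q$ and to $\Delta$ of one
function, the logarithm of the energy denominator
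$[\vec k+(z-1/2)\vec\Delta]^2+z\bar zQ^2$.

Define the observed slope $B_L$ and the quantity $B_m$ by
\begin{equation}
B_L=-\frac{\partial\ln\sigma}{\partial\Delta^2},\qquad
B_m=-\frac{1}{\Delta\sqrt\sigma}\,
\frac{\partial\left(R\sqrt\sigma\right)}{\partial Q}.
\label{bm}
\end{equation}
Division of Eq.~(\ref{identity}) by $-\Delta T_L$ gives
\begin{equation}
B_L-B_m=-\frac{1}{\Delta T_L}\int d\mu\,
\frac{\partial N}{\partial\Delta}\,QK_0(Qa)\cos\Delta y .
\label{slope}
\end{equation}
Only the proton amplitude is differentiated on the right. Hence {\it for any
meson wave function and any dipole amplitude, the part of the slope generated
by the exponential in Eq.~(\ref{amp}) is equal to the observable $B_m$.}

For the models (\ref{sep}) the right-hand side of Eq.~(\ref{slope}) is
$-\partial\ln F^2/\partial\Delta^2$, and both unknown functions drop out.
The result can be put in a form which needs no derivatives of the data.
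The right-hand side of Eq.~(\ref{identity}) is now
$T_L\,\partial\ln|F|/\partial\Delta$. Since $F$ does not depend on $Q$, the
function $A=\sqrt\sigma/|F|$ satisfies
\begin{equation}
\frac{\partial A}{\partial\Delta}=\frac{\partial(RA)}{\partial Q}.
\label{cont}
\end{equation}
Choose an interval $[Q_1,Q_2]$ at $\Delta=0$ and let its edges move with
$\Delta$ according to
\begin{equation}
\frac{dQ_i(\Delta)}{d\Delta}=-R\bigl(Q_i(\Delta),\Delta,x\bigr),
\qquad Q_i(0)=Q_i .
\label{flow}
\end{equation}
As long as the interval stays in the region where $Q>0$ and $\sigma\ne0$,
Eqs.~(\ref{cont}) and (\ref{flow}) give
\begin{equation}
\frac{d}{d\Delta}\int\limits_{Q_1(\Delta)}^{Q_2(\Delta)}A\,dQ
=\Bigl[RA\Bigr]_{Q_1(\Delta)}^{Q_2(\Delta)}
+\Bigl[-RA\Bigr]_{Q_1(\Delta)}^{Q_2(\Delta)}=0 .
\end{equation}
So the transverse motion only displaces the amplitude along the $Q$ axis, and
$R$ measures the displacement. With $F(x,0)=1$ one arrives at the main result:
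{\it for every $\Psi$, every $N_0$ and every initial interval,}
\begin{equation}
|F(x,t)|=
\frac{\displaystyle\int_{Q_1(\Delta)}^{Q_2(\Delta)}
\sqrt{\sigma(Q,\Delta,x)}\;dQ}
{\displaystyle\int_{Q_1}^{Q_2}\sqrt{\sigma(Q,0,x)}\;dQ}.
\label{main}
\end{equation}
If the edges are started at some $\Delta_0>0$, the same ratio gives
$|F(x,t)/F(x,t_0)|$ with $t_0=-\Delta_0^2$, and no extrapolation to $t=0$ is
needed.

Eq.~(\ref{main}) decides between the models (\ref{models}). Its right-hand side
is independent of $x$ in the factorized model. In the Regge model two values
of $x$ give
\begin{equation}
\alpha'=\frac{1}{t\,\ln(x_2/x_1)}\,
\ln\left|\frac{F(x_1,t)}{F(x_2,t)}\right| .
\label{alpha}
\end{equation}
Neither the limit $Q\to\infty$ nor the inversion of an integral transform is
involved. Moreover, the result must not depend on the choice of $[Q_1,Q_2]$,
so the data themselves can test the assumption (\ref{sep}).

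This assumption may fail, since large dipoles are expected to have a larger
slope than small ones \cite{nemchik}. Consider therefore a general $N$ in the
limit $t\to0$, and write
\begin{equation}
\overline N=N_0(r,x)\left[1-\tfrac12B(r,x)\,\Delta^2+o(\Delta^2)\right].
\end{equation}
By Eq.~(\ref{gpd}), $B$ at small $r$ is the slope of $H_g^2$. Let
\begin{equation}
\langle X\rangle=\frac{\int d\mu\,N_0\,K_0(Qa)\,X}{\int d\mu\,N_0\,K_0(Qa)} .
\end{equation}
This weight does not depend on $\theta$. The limit $\Delta\to0$ of
Eqs.~(\ref{slope}) and (\ref{dq}) then gives
\begin{equation}
B_L-B_m=\langle B(r,x)\rangle,\qquad
B_m=\langle y^2\rangle=\tfrac12\bigl\langle(z-\tfrac12)^2r^2\bigr\rangle .
\label{forward}
\end{equation}
It remains to find which sizes are probed. The typical size, known as the
scanning radius, is normally calculated from a model of $\Psi$ \cite{nemchik},
but it too can be measured. Put $U(Q)=\sqrt{\sigma(Q,0,x)}/Q$, which is
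proportional to $\int d\mu\,N_0K_0(Qa)$. The Bessel equation
$(\partial_Q^2+Q^{-1}\partial_Q)K_0(Qa)=a^2K_0(Qa)$ gives
\begin{equation}
\langle z\bar z\,r^2\rangle=\frac{U''+U'/Q}{U}.
\label{a2}
\end{equation}
Since $z\bar z+(z-1/2)^2=1/4$, Eqs.~(\ref{forward}) and (\ref{a2}) combine into
\begin{equation}
\langle r^2\rangle=4\,\frac{U''+U'/Q}{U}+8B_m .
\label{size}
\end{equation}
Thus {\it the mean squared size of the dipoles is an observable, for any meson
wave function and any dipole amplitude.}

Now let $B(r,x)=B_0(x)+\kappa(x)r^2$, with $B_0$ and $\kappa$ unknown.
At fixed $x$ the measured quantities $B_*=B_L-B_m$ and $s=\langle r^2\rangle$
lie on a straight line as $Q$ varies. Two virtualities with $s_1\ne s_2$ give
its intercept,
\begin{equation}
B_0(x)=\frac{s_1B_{*2}-s_2B_{*1}}{s_1-s_2}.
\label{intercept}
\end{equation}
The mean squared impact parameter of the gluons is $2B_0$. The factorized model
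requires a constant $B_0$, and the Regge model requires
$B_0={\rm const}+2\alpha'\ln(1/x)$. Higher powers of $r$ and the logarithmic
scale dependence of the GPD add a remainder $\delta(r,x)$ to $B(r,x)$, which
this procedure does not remove. If $|\langle\delta\rangle|\le\eta$ at both
virtualities, the error of Eq.~(\ref{intercept}) is at most
$\eta\,(|s_1|+|s_2|)/|s_1-s_2|$.

The size of the effect, and its influence on the shrinkage, can be seen in an
example which is solved analytically. Take the asymptotic distribution
amplitude, $\Psi\propto z\bar z$, and Eq.~(\ref{sep}) with
$N_0\propto r^{2-2\gamma}$. Here $0<\gamma<1$ is the anomalous dimension of the
gluon density, and the Bessel functions make the integrals converge. Using
\begin{equation}
\begin{gathered}
\int\limits_0^\infty u^{n-1}K_\nu(u)\,du=
2^{n-2}\,\Gamma\Bigl(\frac{n-\nu}{2}\Bigr)\Gamma\Bigl(\frac{n+\nu}{2}\Bigr),\\
\int\limits_0^1(z\bar z)^\gamma dz=
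2\gamma\int\limits_0^1(z-\tfrac12)^2(z\bar z)^{\gamma-1}dz ,
\end{gathered}
\end{equation}
one finds from Eq.~(\ref{real}) at small $\Delta$
\begin{equation}
\sqrt\sigma\propto Q^{2\gamma-3},\qquad
R=\frac{2-\gamma}{2\gamma}\,\frac{\Delta}{Q}.
\end{equation}
For small $\gamma$ the ratio of helicity amplitudes $R/\sqrt2$ reduces to the
result $\sqrt{|t|}/(\sqrt2\,\gamma Q)$ of Ref.~\cite{ik}.
Eqs.~(\ref{bm}) and (\ref{size}) give
\begin{equation}
B_m=\frac{(2-\gamma)^2}{\gamma Q^2},\qquad
\langle r^2\rangle=\frac{8(2-\gamma)^2(1+2\gamma)}{\gamma Q^2},
\end{equation}
in agreement with the direct integration of $y^2$ and $r^2$. For $\gamma=1/2$
and $Q^2=4$ GeV$^2$ one has $B_m\approx1.1$ GeV$^{-2}$. This is as large as the
Regge change of the slope over a decade in $x$ for $\alpha'=0.25$ GeV$^{-2}$.
If $\gamma$ depends on $x$, the shrinkage of the uncorrected cross section is
\begin{equation}
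\frac12\,\frac{\partial B_L}{\partial\ln(1/x)}=
\alpha'-\frac{4-\gamma^2}{2\gamma^2Q^2}\,\frac{d\gamma}{d\ln(1/x)} .
\end{equation}
A $\gamma$ which grows towards small $x$ therefore reduces the shrinkage, an
effect of the kind discussed in Refs.~\cite{nemchik,ivanov}, and can cancel it
altogether. Eqs.~(\ref{main}) and (\ref{alpha}) return the true $\alpha'$
whatever $\gamma(x)$ is.

In summary, the separation asked for in Ref.~\cite{vinnikov} can be made at
small $x$ from the cross section and three spin density matrix elements of the
same reaction. If the transverse motion in the proton is not correlated with
$t$, Eq.~(\ref{main}) gives the $t$-dependence of the gluon GPD at finite $Q^2$.
If the slope grows linearly with the squared dipole size,
Eq.~(\ref{intercept}) gives the forward slope of the GPD. Neither requires the
meson wave function or the distribution of intrinsic momentum. The derivation
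does not cover corrections of higher order in $\alpha_s$ to the
$\gamma^*\to\rho$ vertex, or skewness effects beyond those absorbed in $N$.
Nor does it cover valence quark exchange, which matters at the lower energies
considered in Ref.~\cite{vinnikov}. No data have been analyzed here.
An application requires the quantities (\ref{sdme}) in bins of $Q^2$ and $t$ at
fixed $x$, which is a natural measurement for the Electron-Ion Collider.

\end{document}
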